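\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}^1}
\newcommand{\Var}{{\rm Var}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Gluing of ideal polygons and double uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Two ideal hyperbolic polygons with the same odd number of vertices can be glued in exactly one way into a sphere with cusps. Fock and Goncharov conjectured that polygons inscribed in the circles at infinity of two closed hyperbolic surfaces produce, in the limit, the quasifuchsian group of the Bers theorem.

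We show that the conjecture fails for every pair of distinct points of the Teichm\"uller space. This follows from a dichotomy for circle homeomorphisms. If a homeomorphism has bounded cross-ratio variation, the gluing always converges to its conformal welding. Otherwise every map from the circle to the sphere is a pointwise limit of glued configurations.

We prove that the conjecture holds for balanced sets of vertices, and construct such sets. This gives a proof of the Bers theorem by gluing polygons. The inverse operation of cutting converges for every Jordan curve.
\end{abstract}

\section{Introduction}

\paragraph{The symplectic double of type $A$.}
Fock and Goncharov \cite[Section 3.1]{FG} identified the positive points of the cluster symplectic double of type $A_{m-3}$ with the Teichm\"uller space of a sphere with $m$ cusps. A geodesic loop through the cusps cuts such a sphere into two ideal $m$-gons. They proved that for odd $m$ every pair of $m$-gons arises exactly once.

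Let $\T$ be the unit circle, and $\D$, $\D^o$ its inner and outer sides. Let $h$ be an orientation preserving homeomorphism of $\T$. A {\it vertex set} is a finite set $C\subset\T$ of odd cardinality $\geq3$. It divides $\T$ into closed arcs, the {\it gaps}. The length of the longest gap is the {\it mesh}. An {\it exhaustion} is an increasing sequence of vertex sets with dense union.

Let $P_C\subset\overline\D$ be the ideal polygon spanned by $C$, vertices included. Let $P^o_{h(C)}$ be the mirror image of $P_{h(C)}$ in $\T$. Glue these two polygons, and identify the resulting Riemann surface with $\CP$. We get maps
$$
f_C:P_C\lra\CP,\qquad g_C:P^o_{h(C)}\lra\CP,\qquad \psi_C:=f_C|_C=g_C\circ h|_C.
$$
They are defined up to a common element of $PGL_2(\C)$. We call a choice of this element a {\it normalization}.

A {\it welding} of $h$ is a pair $(f,g)$ of conformal maps of $\D$ and $\D^o$ onto the two sides of a Jordan curve, such that $f=g\circ h$ on $\T$. Let $C_n$ be vertex sets with mesh tending to zero. We say that {\it the gluing converges} along $C_n$ if, for some welding $(f,g)$ and suitable normalizations, $f_{C_n}\to f$ and $g_{C_n}\to g$ uniformly on their domains, in the spherical metric.

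\paragraph{The conjecture.}
Let $X,Y$ be points of the Teichm\"uller space of a closed surface $S$. Each of them identifies $\partial_\infty\pi_1(S)$ with $\T$, and the two identifications differ by a homeomorphism $h_{X,Y}$. The double uniformization theorem \cite{Be} says that $h_{X,Y}$ has an equivariant welding. Then $f|_\T$ is the limit map of a quasifuchsian group.

Conjecture 3.6 of \cite{FG} predicts that the maps $\psi_C$ converge to a quasifuchsian limit map as $C$ fills the circle. It was proposed as a way to a new proof of the Bers theorem.\footnote{The maps $\psi_C$ are not defined explicitly in {\it loc.\ cit.} We take them to be the glued configurations, as this purpose requires.} The other conjecture stated in \cite{FG}, on the birational type of the symplectic double, was proved by Allegretti \cite{A}. We know of no earlier work on Conjecture 3.6.

\paragraph{A dichotomy for circle homeomorphisms.}
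Set
$$
s(a,b):=\log\frac{|h(a)-h(b)|}{|a-b|},\qquad
\delta(a,b,c,d):=s(a,b)-s(b,c)+s(c,d)-s(d,a).
$$
For a cyclically ordered quadruple, $\delta$ is the change of its shear coordinate under $h$. The {\it cross-ratio variation} of $h$ is
$$
\Var(h):=\sup\sum_j|\delta(a_j,b_j,c_j,d_j)|.
$$
The supremum is over finite families of cyclically ordered quadruples with disjoint arcs $[a_j,d_j]$.

\begin{theorem}\label{T1}
Let $h$ be any orientation preserving homeomorphism of $\T$.

i) If $\Var(h)<\infty$, the gluing converges along every sequence of vertex sets with mesh tending to zero.

ii) If $\Var(h)=\infty$, then for every map $\Psi:\T\to\CP$, continuous or not, there are an exhaustion $C_n$ and normalizations such that $\psi_{C_n}(x)\to\Psi(x)$ for all $x\in\bigcup C_n$.
\end{theorem}

So the conjecture holds when $X=Y$. In all other cases it fails.

\begin{theorem}\label{T2}
Let $X\neq Y$ and $h=h_{X,Y}$. For a sequence $x_1,x_2,\ldots$ of distinct points of $\T$, put $C_n=\{x_1,\ldots,x_{2n+1}\}$.

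i) We have $\Var(h)=\infty$. In particular, the limit map of any quasifuchsian representation of $\pi_1(S)$ is a pointwise limit of configurations glued from $X$ and $Y$.

ii) For a Baire generic sequence and every $k\geq4$, the configurations $(\psi_{C_n}(x_1),\ldots,\psi_{C_n}(x_k))$ form a dense subset of the moduli space ${\cal M}_{0,k}$.

iii) If the $x_i$ are independent and uniformly distributed, then almost surely the gluing does not converge along $C_n$.
\end{theorem}

\paragraph{Balanced sets and the Bers theorem.}
The {\it top} of a geodesic in $\D$ is its point nearest to $0$. Tops in $\D^o$ are defined by reflection. When two sides are glued, the signed distance between their tops is called the {\it slide}. A vertex set is {\it $L$-balanced} if all its slides lie in $[-L,L]$.

Recall that $h$ is {\it quasisymmetric} if the images of adjacent arcs of equal length have uniformly comparable lengths. The maps $h_{X,Y}$ are quasisymmetric.

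\begin{theorem}\label{T3}
Let $h$ be quasisymmetric.

i) For every $L$, the gluing converges along every sequence of $L$-balanced vertex sets with mesh tending to zero.

ii) For some $L$ there is an exhaustion by $L$-balanced sets. Its $n$-th term consists of all $2^n$-th and some $2^{n+1}$-th roots of unity.
\end{theorem}

The proof assumes neither the existence of a welding nor the measurable Riemann mapping theorem. So it yields the Bers theorem by the route proposed in \cite{FG}.

\paragraph{The cutting map.}
It is also suggested in \cite[Section 3.1.3]{FG} that the cutting map approximates the Bers map. This is true with no condition on the vertices or on the curve.

\begin{theorem}\label{T4}
Let $(f,g)$ be a welding of a homeomorphism $h$, and let $C_n\subset\T$ be finite sets with mesh tending to zero. Cut $\CP-f(C_n)$ along the geodesic polygon isotopic to $f(\T)$. The two halves can be placed isometrically in $\D$ and $\D^o$ so that their vertices labelled by $x\in C_n$ are within $o(1)$ of $x$ and $h(x)$ respectively, uniformly in $x$.
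\end{theorem}

\paragraph{Related work.}
The existence of weldings for quasisymmetric maps is classical \cite{Pf}. Other convergent finite schemes use circle packings \cite{W} or chains of discs \cite{Bi}. Bishop \cite{Bi} found homeomorphisms whose welding curves are dense among all curves. The flexibility in Theorem \ref{T1} has a different source, since it occurs even when the welding is unique.

The gluing isometries form a $C^1$ piecewise M\"obius interpolation of $h$. Maps of this kind are studied in \cite{MRW} and \cite{SWW}. In \cite{MRW} they weld two full discs, which gives a different surface. Our equation (\ref{rec}) has the same form as the equation for quadratic splines interpolating at their knots, which are known to be unstable. Bounds on sums of cross-ratio distortions are familiar from Denjoy theory, see \cite{HS}.

\paragraph{Organization of the paper.}
In Section \ref{S2} we write the gluing in coordinates and construct balanced sets. In Section \ref{S3} we study the cutting map. We use the result in Section \ref{S4} to prove Theorem \ref{T1} ii). The convergence results and the Bers theorem are proved in Section \ref{S5}, which depends only on Section \ref{S2}. Random vertices are treated in Section \ref{S6}. The Appendix proves two known facts about holomorphic functions.

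\paragraph{Remark.}
We give no rate of convergence in Theorem \ref{T3}. We do not know whether the gluing converges for $h_{X,Y}$ and equally spaced vertices.

\section{The gluing map in coordinates}\label{S2}

\subsection{Slides and the covering map}

The horocycle of {\it size} $a$ at $x\in\T$ is the curve $2|z-x|^2=a(1-|z|^2)$. We use three standard facts, cf.\ \cite{Pe}.

\begin{itemize}
\item An automorphism $M$ of $\D$ multiplies the size by $|M'(x)|$.
\item Horocycles of sizes $a,a'$ at $x,x'$ are tangent if and only if $aa'=|x-x'|^2$. If also $a=a'$, they touch at the top of the geodesic $xx'$.
\item The arc of the horocycle of size $a$ at $x$ between the geodesics $xx'$ and $xx''$ has length
\begin{equation}\label{arc}
a\,\frac{|x'-x''|}{|x-x'|\,|x-x''|}.
\end{equation}
\end{itemize}

Let $x_1,\ldots,x_m$ be the points of a vertex set $C$ in cyclic order, and put $s_i=s(x_i,x_{i+1})$. The side $x_ix_{i+1}$ is glued by an automorphism $M_i$ of $\D$, which agrees with $h$ at its ends, followed by the reflection in $\T$. The vertex $x_i$ becomes a cusp if and only if horocycles close up around it, that is $|M_{i-1}'(x_i)|=|M_i'(x_i)|$. Denote this number by $e^{u_i}$.

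The identity $|M(x)-M(x')|^2=|M'(x)M'(x')|\,|x-x'|^2$ gives
\begin{equation}\label{rec}
u_i+u_{i+1}=2s_i,\qquad\mbox{and so}\qquad u_i=\sum_{j=0}^{m-1}(-1)^js_{i+j},
\end{equation}
since $m$ is odd. This is the gluing of \cite[Theorem 3.1]{FG}. By the second fact above, the slide of the $i$-th side is
$$
t_i=u_i-s_i=s_i-u_{i+1}.
$$

A closed horocycle around the $i$-th cusp consists of an arc in $P_C$ and an arc in $P^o_{h(C)}$. By (\ref{arc}), their lengths $\ell_i,\ell_i^o$ satisfy
\begin{equation}\label{angle}
\log(\ell_i^o/\ell_i)=u_i+s(x_{i-1},x_{i+1})-s_{i-1}-s_i.
\end{equation}
This is half of the coordinate $b_E$ of \cite{FG} for the diagonal $E=x_{i-1}x_{i+1}$. So, if $h$ is quasisymmetric and adjacent gaps are comparable, being balanced means that these cluster coordinates are bounded.

The map $f_C$ continues from the interior of $P_C$ to a universal covering
$$
\pi_C:\D\lra\CP-\psi_C(C).
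$$
Denote by $\nu$ the norm of its derivative, from the hyperbolic metric to the spherical one. It descends to the glued surface. If three of the cusps stay in a compact set of triples of distinct points, the Schwarz lemma gives a uniform bound
\begin{equation}\label{nu}
\nu\leq\nu_0.
\end{equation}
In particular, such coverings form a normal family.

\subsection{The cross-ratio variation}

A {\it cluster} is a set $W=\{w_1<\ldots<w_{2r}\}$ of even cardinality in an arc of length less than $1$. Put
$$
A(W):=\sum_{j=1}^{2r-1}(-1)^{j-1}s(w_j,w_{j+1}).
$$

\begin{lemma}\label{Lvar}
i) If $\Var(h)<\infty$, then $h$ is bi-Lipschitz, and there is an $L$ such that all vertex sets are $L$-balanced.

ii) If $\Var(h)=\infty$, there are a point $p\in\T$ and clusters $W_n\not\ni p$ converging to $p$, such that $A(W_n)\to+\infty$.
\end{lemma}

\begin{proof}
i) Given close points $a,b$, choose $c,d$ at distance at least $1$ from them and from each other. Then $\delta(a,b,c,d)$ and its last three terms are bounded. So $s$ is bounded.

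Hence $h$ has a non-zero derivative on a dense set. By continuity we may assume that $C$ lies in this set. Put $v_i=u_i-\log|h'(x_i)|$. By (\ref{rec}),
$$
v_i+v_{i+1}=-\lim_{b\to x_i,\ c\to x_{i+1}}\delta(x_i,b,c,x_{i+1}).
$$
The gaps split into three families of disjoint arcs, so $\sum|v_i+v_{i+1}|\leq3\Var(h)$. Since $m$ is odd, $2v_i$ is an alternating sum of the numbers $v_j+v_{j+1}$. So the $v_i$ are bounded, and so are the slides.

ii) Suppose that $|A|\leq B$ for all clusters in arcs of some length $\rho$. Clusters of two points show that $s$ is bounded. Take consecutive disjoint quadruples in such an arc. Let $W$ consist of all their points, and $W'$ of the points $a_j,d_j$. Then
$$
\sum_j\delta(a_j,b_j,c_j,d_j)=A(W)-A(W').
$$
Treating positive and negative terms separately, we get $\sum|\delta|\leq4B$. Now divide $\T$ into $N$ arcs of length at most $\rho$. In any family of disjoint arcs $[a_j,d_j]$, at most $N$ contain a division point. So $\Var(h)\leq4N(B+\sup|s|)$, a contradiction.

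Therefore there are clusters $W_n$ converging to a point $p$, with $A(W_n)\to+\infty$ or $A(W_n)\to-\infty$. In the second case add the two points $pe^{\pm i\varepsilon}$. For fixed $\varepsilon$ this replaces $A(W_n)$ by $-A(W_n)+O(1)$. Then let $\varepsilon$ tend to zero slowly. A small perturbation ensures $p\notin W_n$.
\end{proof}

\subsection{Construction of balanced sets}

\paragraph{Proof of Theorem \ref{T3} ii).}
Let $N=2^n$ and $a_k=e^{2\pi ik/N}$. Let $b_k$ be the midpoint of the arc $[a_k,a_{k+1}]$. In this proof we write
$$
s_k=s(a_k,a_{k+1}),\quad s_k'=s(a_k,b_k),\quad s_k''=s(b_k,a_{k+1}),\quad c_k=s_k'-s_k''.
$$
By quasisymmetry, any two of $s_k,s_k',s_k'',s_{k+1}$ differ by at most a constant $\mu$, independent of $k$ and $n$.

The set $C_n$ will consist of all $a_k$ and an odd number of the $b_k$. Put $\varepsilon_k=1$ if $b_k$ is included, and $\varepsilon_k=-1$ otherwise. The parity condition reads $\prod\varepsilon_k=-1$. Put $v_k=u(a_k)-s_k-c_k$. In both cases (\ref{rec}) gives $u(a_{k+1})=s_k-c_k+\varepsilon_kv_k$. Thus
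\begin{equation}\label{bal}
v_{k+1}=\varepsilon_kv_k+r_k,\qquad r_k:=s_k-s_{k+1}-c_k-c_{k+1},\qquad |r_k|\leq3\mu.
\end{equation}
Notice that $r_k$ does not depend on the signs.

Run this recursion from the trial value $\hat v_0=0$. For $k\leq N-2$ choose $\varepsilon_k$ so that $\varepsilon_k\hat v_kr_k\leq0$. Then $|\hat v_k|\leq3\mu$ for $k<N$. Choose $\varepsilon_{N-1}$ to meet the parity condition. Then $|\hat v_N|\leq6\mu$. The periodic solution of (\ref{bal}) is
$$
v_k=\hat v_k+\varepsilon_0\cdots\varepsilon_{k-1}\,\hat v_N/2.
$$
So $|v_k|\leq6\mu$, and $C_n$ is $8\mu$-balanced. Evidently $C_n\subset C_{n+1}$. \qed

\section{The limit of the cutting map}\label{S3}

Let $f$ be a conformal map of $\D$ onto a Jordan domain $\Omega$. Let $Z\subset\CP-\Omega$ be a finite set with at least three points. There are a unique universal covering $\pi:\D\to\CP-Z$ and a unique holomorphic map $\sigma:\D\to\D$ such that
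$$
\pi\circ\sigma=f,\qquad\sigma(0)=0,\qquad\sigma'(0)>0.
$$
If $x\in\T$ and $f(x)\in Z$, then $f$ maps the radius ending at $x$ to a path going into a cusp. So $\sigma$ has a radial limit $\sigma(x)\in\T$, which is a parabolic point over $f(x)$.

\begin{proposition}\label{Pcut}
Let $Z_n$ be such sets, and suppose that every point of $\partial\Omega$ is a limit of points $z_n\in Z_n$. Then $\sigma_n\to{\rm id}$ uniformly on the whole disc $\D$.
\end{proposition}

\begin{proof}
Convergence on compact sets is a case of Hejhal's theorem \cite{H}. Here is the argument. We may assume $f(0)\neq\infty$. The maps $\pi_n$ satisfy (\ref{nu}). Let $\pi$ be the limit of a subsequence. Since $\pi_n'(0)=f'(0)/\sigma_n'(0)$ and $\sigma_n'(0)\leq1$, it is not constant. By Hurwitz's theorem it omits $\partial\Omega$. So $f^{-1}\circ\pi$ maps $\D$ to itself, and fixes $0$ with derivative at least $1$. Hence $\pi=f$. It follows that $\sigma_n'(0)\to1$, and $\sigma_n\to{\rm id}$ on compact sets.

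Suppose that the convergence is not uniform. Then, along a subsequence, there are segments $I_n\subset\D$ shrinking to a point $x\in\T$, such that the arcs $\sigma_n(I_n)$ have diameters bounded below. The values of $\pi_n$ on $\sigma_n(I_n)$ form the set $f(I_n)$, which shrinks to $f(x)$. By Lemma \ref{LLV}, the limit of $\pi_n$ is constant. But this limit is $f$.
\end{proof}

\paragraph{Proof of Theorem \ref{T4}.}
Take $Z_n=f(C_n)$. The arc of $f(\T)$ between consecutive cusps $f(x),f(x')$ lifts to a boundary arc of $\sigma_n(\D)$, with ends $\sigma_n(x),\sigma_n(x')$. The isotopic geodesic lifts to the geodesic with the same ends. So the first half is the ideal polygon with vertices $\sigma_n(x)$, and Proposition \ref{Pcut} applies. For the second half use $g$ and the set $h(C_n)$. \qed

\section{Homeomorphisms of unbounded variation}\label{S4}

In this section $\Var(h)=\infty$, and $p$, $W_n$ are as in Lemma \ref{Lvar}. One cluster can make all the slides outside it large. The polygon $P_C$ is then, in the limit, glued to itself, and the result does not depend on $h$.

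\subsection{Folded polygons}

Let $z_1,\ldots,z_N\in\C$ be distinct, with $N\geq3$. Join them to $\infty$ by disjoint simple geodesics of the complete hyperbolic metric on $\C-\{z_1,\ldots,z_N\}$. Cut along these geodesics, and lift the result to $\D$ by a universal covering $\pi_Q$.

\begin{definition}
The ideal $2N$-gon $Q$ obtained in this way is a {\rm folded polygon}. Its vertices lying over the points $z_j$ are its {\rm tips}.
\end{definition}

We number the vertices cyclically as $p_1,x_1,\ldots,p_N,x_N$, where $x_j$ lies over $z_j$, and all $p_j$ lie over $\infty$. The deck group of $\pi_Q$ is generated by $N$ parabolic elements. The $j$-th one fixes $x_j$ and pairs the two sides meeting there.

\begin{proposition}\label{Pfold}
Let $Q$ be a folded polygon with $p_1=p$. Let $C_n$ be obtained from its set of vertices by replacing $p$ with $W_n$. Normalize by $\psi_{C_n}(x_j)=z_j$ for $j=1,2,3$. Then $\psi_{C_n}(x_j)\to z_j$ for all $j$.
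\end{proposition}

\begin{proof}
The set $C_n$ has odd cardinality. Let $w,w'$ be the first and the last points of $W_n$. Summing (\ref{rec}) with alternating signs over the gaps inside the cluster, we get $u(w)+u(w')=2A(W_n)$.

There are $2N$ other gaps, and on them $s$ is bounded as $n\to\infty$. Summing over these gaps, we get $u(w)=u(w')+O(1)$ and $u(x_j)=-u(w')+O(1)$. Therefore
$$
u(x_j)=-A(W_n)+O(1)\lra-\infty.
$$

Fix $j$. Take an upper half plane coordinate $\zeta$ on $\D$ with $x_j=\infty$. The $j$-th generator of the deck group of $\pi_Q$ is $\zeta\mapsto\zeta+\tau$, where $\tau$ is the width of $Q$ at $x_j$. The stabilizer of $x_j$ in the deck group of $\pi_{C_n}$ is generated by $\zeta\mapsto\zeta+\tau_n$. Here $\tau_n$ is the width of $P_{C_n}$ at $x_j$, multiplied by $1+\ell^o/\ell$. By (\ref{angle}) we have $\ell^o/\ell\to0$. So $\tau_n\to\tau$. Write
$$
\pi_{C_n}=F_{j,n}(e^{2\pi i\zeta/\tau_n}),\qquad F_{j,n}(0)=\psi_{C_n}(x_j).
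$$
By Shimizu's lemma, $F_{j,n}$ is univalent on the disc of radius $e^{-2\pi}$. It omits at least two of the values $z_1,z_2,z_3$. Univalent functions omitting two fixed values form a normal family.

So any subsequence has a further subsequence along which $F_{j,n}\to F_j$ on that disc for all $j$, and $\pi_{C_n}\to\pi$ on $\D$. The limit $\pi$ is invariant under the deck group of $\pi_Q$. Hence $\pi=\Phi\circ\pi_Q$. The map $\Phi$ extends to $z_j$, with $\Phi(z_j)=F_j(0)=\lim\psi_{C_n}(x_j)$. In particular it fixes $z_1,z_2,z_3$, and is not constant.

Each compact subset of the interior of $Q$ eventually lies in the interior of $P_{C_n}$, where $\pi_{C_n}$ is injective. By Hurwitz's theorem, $\pi$ is injective in the interior of $Q$. So the open map $\Phi$ is injective on a dense open set, and hence injective. Thus it is a M\"obius transformation fixing three points, and $\Phi={\rm id}$.
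\end{proof}

\subsection{Folded polygons with prescribed tips}

\begin{proposition}\label{Ptips}
Let $F\subset\T-\{p\}$ be finite, let $\zeta_x\in\C$ be distinct points indexed by $x\in F$, and let $\varepsilon>0$. There is a folded polygon with $p_1=p$, such that each $x\in F$ is a tip lying over a point within $\varepsilon$ of $\zeta_x$.
\end{proposition}

\begin{proof}
Lemma \ref{Lint} gives a function $f$, univalent near $\overline\D$, with $|f(x)-\zeta_x|<\varepsilon$ for $x\in F$. Put $F^+=F\cup\{p\}$. Choose $\eta>0$ so that the arcs $\{xe^{i\theta}:|\theta|\leq\eta\}$, $x\in F^+$, are disjoint, and $|f-\zeta_x|<\varepsilon$ on the arc around each $x\in F$.

For $\theta\in[-\eta,\eta]^{F^+}$, let $V_\theta$ consist of the points $xe^{i\theta_x}$ and of the points dividing each complementary arc into $n$ equal parts. Apply Section \ref{S3} to $Z=f(V_\theta)\cup\{\infty\}$, getting a lift $\sigma_\theta$.

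Join the points of $f(V_\theta)$ to $\infty$ by disjoint arcs outside $f(\D)$. The complement of the arcs is simply connected. Take its lift containing $\sigma_\theta(\D)$, and straighten the sides. We get a folded polygon $Q_\theta$ with tips $\sigma_\theta(v)$, $v\in V_\theta$. Its vertices are continuous in $\theta$, since the normalized Fuchsian group of a punctured sphere depends continuously on the punctures.

For $x\in F$ put $\Theta_x(\theta)=\sigma_\theta(xe^{i\theta_x})$. Let $\Theta_p(\theta)$ be the vertex following the tip $\sigma_\theta(pe^{i\theta_p})$. Proposition \ref{Pcut} applies to any sequence of parameters $\theta$ with $n\to\infty$. So $\sigma_\theta\to{\rm id}$ uniformly in $\theta$. In particular the distances between consecutive tips tend to zero. Hence for large $n$
$$
|\arg(\Theta_x(\theta)/x)-\theta_x|\leq\eta\qquad\mbox{for all $x\in F^+$ and all $\theta$}.
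$$
Thus $\theta\mapsto\bigl(\theta_x-\arg(\Theta_x(\theta)/x)\bigr)_x$ maps the cube to itself. By Brouwer's theorem it has a fixed point, where $\Theta_x(\theta)=x$ for all $x\in F^+$. The tip $x\in F$ of this $Q_\theta$ lies over $f(xe^{i\theta_x})$, which is within $\varepsilon$ of $\zeta_x$.
\end{proof}

Any map $F\to\CP$ is a limit of injective maps to $\C$. So Propositions \ref{Pfold} and \ref{Ptips} give the following.

\begin{proposition}\label{Puniv}
For any finite $F\subset\T-\{p\}$, any map $\Psi:F\to\CP$ and any $\varepsilon>0$, there are a vertex set $C$ with $F\subset C\subset\T-\{p\}$ and a normalization such that $\psi_C$ is within $\varepsilon$ of $\Psi$ on $F$.
\end{proposition}

\paragraph{Proof of Theorem \ref{T1} ii).}
Take a dense sequence $y_n$ in $\T-\{p\}$. Define $C_n$ inductively by Proposition \ref{Puniv}, with $F=C_{n-1}\cup\{y_n\}$ and $\varepsilon=1/n$. \qed

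\paragraph{Proof of Theorem \ref{T2} i) and ii).}
We claim that $h_{X,Y}$ is not bi-Lipschitz on any open arc. Every non-trivial conjugacy class in $\pi_1(S)$ contains an element whose attracting fixed point, for the structure $X$, lies in the arc. A bi-Lipschitz conjugacy preserves the exponential rate at which orbits approach this point. This rate is the length of the closed geodesic. So $X$ and $Y$ would have the same marked length spectrum, and $X=Y$. Now i) follows from Lemma \ref{Lvar} i) and Theorem \ref{T1} ii).

Fix $k$ and a non-empty open set $U\subset{\cal M}_{0,k}$. Consider the sequences for which the configuration in ii) lies in $U$ for some $n$. They form an open set, since the glued surface depends continuously on $C$ by (\ref{rec}). By Proposition \ref{Puniv}, any finite sequence of distinct points avoiding $p$ can be continued to a sequence in this set. So the set is dense. It remains to intersect over all $k$ and a countable base of sets $U$. \qed

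\section{Balanced sets and the Bers theorem}\label{S5}

In this section $h$ is quasisymmetric and $C$ is $L$-balanced. We write $P$ and $P^o$ for the two polygons. Their common boundary in $\CP$ is the {\it equator}. The letter $K$ denotes constants depending only on $h$ and $L$, and the words ``bounded'' and ``comparable'' refer to such constants.

Fix three distinct points of $\T$. We normalize so that vertices nearest to them go to $0,1,\infty$. Then (\ref{nu}) holds.

\subsection{Short paths across the equator}

\begin{lemma}\label{Ldist}
Let $B$ be an embedded hyperbolic ball of radius $1/10$ in $\CP-\psi_C(C)$. At all points within hyperbolic distance $R$ of its center, $\nu^2$ is at most the spherical area of $B$ times a constant depending only on $R$.
\end{lemma}

\begin{proof}
At these points the injectivity radius is at least some $r=r(R)\in(0,1/10)$. By (\ref{nu}) we may decrease $r$ so that balls of radius $r$ have spherical diameter less than $1$. By the Koebe distortion theorem, $\nu$ varies by at most an absolute factor on each concentric ball of radius $r/2$. A chain of such balls compares $\nu$ at a given point with $\nu$ near the center of $B$. The spherical area of $B$ is the integral of $\nu^2$.
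\end{proof}

All arcs below, and their images under $h$, are assumed to have length less than $1/10$. For an arc $J$ with midpoint $x$ and length $|J|$, put $q_J=(1-|J|)x$. Let $q_J^o\in\D^o$ be the mirror image of $q_{h(J)}$.

By quasisymmetry there is $\kappa\in(0,1/10)$ such that $|h(I)|\leq|h(J)|$ whenever $I$ meets $J$ and $|I|\leq\kappa|J|$.

\begin{definition}
A closed arc $J$ is {\rm fine} if all gaps meeting it have length at most $\kappa|J|$. It is {\rm terminal} if it is fine, but one of its halves is not.
\end{definition}

The hyperbolic ball of radius $1/10$ around $q_J$ lies within Euclidean distance $|J|/9$ of $q_J$. So it lies in the sector over $J$. The half plane cut off by the side over a gap $I$ lies in the sector over $I$, within distance $|I|/2$ of $\T$. Hence, for a fine $J$, the balls of radius $1/10$ around $q_J$ and $q_J^o$ lie in the interiors of $P$ and $P^o$.

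Let $\alpha(J)$ be the total spherical area of the images of these two balls. Let ${\cal A}(J)$ be the total spherical area of the images of the parts of $P$ and $P^o$ lying in the sectors over $J$ and $h(J)$ respectively.

\begin{lemma}\label{Lpath}
If $J$ is fine, then $q_J$ and $q_J^o$ are joined in $\CP$ by a path of spherical length at most $K\sqrt{{\cal A}(J)}$. It meets the equator once, on the side over a gap $I$ meeting $J$. It stays in the sectors over $J\cup I$ and $h(J\cup I)$.
\end{lemma}

\begin{proof}
Let $J'$ be fine and not terminal, and let $J''$ be one of its halves. The geodesic segments $q_{J'}q_{J''}$ and $q_{J'}^oq_{J''}^o$ lie in the interiors of the polygons, by convexity. They have bounded hyperbolic length, by quasisymmetry. By Lemma \ref{Ldist}, their spherical lengths are at most $K\sqrt{\alpha(J')}$.

Let $J'$ be terminal. Then it meets a gap $I$ with $\kappa|J'|/2<|I|\leq\kappa|J'|$. By quasisymmetry, $|h(I)|$ is comparable to $|h(J')|$. So $q_{J'}$ is at bounded hyperbolic distance from the top of the side of $P$ over $I$, and $q^o_{J'}$ is at bounded distance from the top of the side of $P^o$ over $h(I)$.

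After the gluing, these two tops are at distance at most $L$. This is the only use of the balance condition. So the two geodesic segments joining $q_{J'}$ and $q_{J'}^o$ to the first top have bounded hyperbolic length. Their spherical length is at most $K\sqrt{\alpha(J')}$.

Now start from $J$, and pass repeatedly to a randomly chosen half, until a terminal arc is reached. This happens since $C$ is finite. The segments above form a path from $q_J$ to $q_J^o$. It stays in the required sectors, since they are hyperbolically convex.

There are at most $2^k$ fine arcs of generation $k$. Each is visited with probability at most $2^{-k}$, and the sum of $\alpha(J')$ over them is at most ${\cal A}(J)$. By the Cauchy--Schwarz inequality, the expected length of the path is at most
$$
K\sum_{k\geq0}2^{-k}\,2^{k/2}\sqrt{{\cal A}(J)}.
$$
Some choice of halves does at least as well as the average.
\end{proof}

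\subsection{Equicontinuity}

\begin{proposition}\label{Pequi}
For any $\varepsilon>0$ there is $\rho>0$ with the following property. Let $C$ be $L$-balanced of mesh less than $\rho$, and let $x\in\T$. Then the values of $f_C$ within distance $\rho$ of $x$, and the values of $g_C$ within distance $\rho$ of $h(x)$, lie in one spherical disc of radius $\varepsilon$.
\end{proposition}

\begin{proof}
We may assume that $\varepsilon$ is small. Fix a small $r_0$ and a large integer $N$. For $r=2^{-j}r_0$, $1\leq j\leq N$, consider the arcs
$$
J^\pm=\{xe^{\pm i\theta}:r\leq\theta\leq2r\}.
$$
If the mesh is less than $\kappa2^{-N}r_0$, all these $2N$ arcs are fine. Their interiors are disjoint. So for one of the values of $r$ we have ${\cal A}(J^+)+{\cal A}(J^-)\leq4\pi/N$.

Take the paths of Lemma \ref{Lpath} for $J^+$ and $J^-$. Close them up by the geodesic segments $q_{J^+}q_{J^-}$ and $q^o_{J^+}q^o_{J^-}$, which have bounded hyperbolic length. We get a loop of spherical length at most $K/\sqrt N$. For $N$ large it lies in a disc $\Delta$ of radius $\varepsilon$.

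The loop consists of a path in $P$ and a path in $P^o$ with the same two ends, and meets the equator only there. So it separates the two arcs of the equator between these ends. Call the arc passing over $x$ inner, and the other one outer. For small $r_0$ the outer arc contains at least two of the points $0,1,\infty$. One of them lies outside $\Delta$. The complement of $\Delta$ is connected and misses the loop. Hence every point which can be joined to the inner arc without meeting the loop lies in $\Delta$.

Let $I_0$ be the arc of length $r$ centered at $x$. The two paths of Lemma \ref{Lpath} avoid the sectors over $I_0$ and $h(I_0)$. The segment $q_{J^+}q_{J^-}$ lies in $\{|z|\leq1-r\}$. So a point $z\in P$ in the sector over $I_0$ with $|z|>1-r$ is joined to the inner arc by a radial segment missing the loop.

The same holds for the points of $P^o$ in the sector over $h(I_0)$ whose mirror images are at distance less than $\min|h(J^\pm)|$ from $\T$. Since $r\geq2^{-N}r_0$ and $h^{-1}$ is uniformly continuous, this gives a $\rho$ independent of $x$ and $C$.
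\end{proof}

\subsection{Passing to the limit}

\paragraph{Proof of Theorem \ref{T3} i).}
The interiors of the polygons exhaust $\D$ and $\D^o$, and there $f_{C_n}$ and $g_{C_n}$ omit $0,1,\infty$. So any subsequence has a further subsequence converging on compact sets to a pair $(f,g)$. By Proposition \ref{Pequi}, the maps $f$ and $g$ extend continuously to $\T$, the convergence is uniform on the closed polygons, and $f=g\circ h$ on $\T$.

The common boundary values include $0,1,\infty$. So $f$ and $g$ are not constant. By Hurwitz's theorem they are univalent, with disjoint images $\Omega$ and $\Omega^o$. We have $f(\T)=\partial\Omega=\partial\Omega^o$.

A standard argument, see e.g.\ \cite[Lemma 1.12]{BYY}, shows that $f$ is injective on $\T$. Suppose that $f(a)=f(b)=z$ with $a\neq b$. The image of the chord $[a,b]$ is a Jordan curve in $\Omega\cup\{z\}$, and the two parts of $\D$ go to its two sides. The domain $\Omega^o$ lies on one side. Consider the arc of $\T$ bounding the part which goes to the other side. Its image lies in the closures of both sides and misses $\Omega$. So $f=z$ on this arc, which is impossible by the reflection principle. Thus $(f,g)$ is a welding.

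It remains to recall why the welding is unique up to $PGL_2(\C)$. Let $\tilde h:\D\to\D$ be the Beurling--Ahlfors quasiconformal extension of $h$ \cite{BA}. The map $F$, equal to $f\circ\tilde h^{-1}$ on $\D$ and to $g$ elsewhere, is a homeomorphism of the sphere. It is quasiconformal off $\T$, and hence everywhere. Let $F_1$ come from another welding. Then $F_1\circ F^{-1}$ is quasiconformal, and conformal off the null set $F(\T)$. So it is a M\"obius transformation.

Hence all normalized subsequential limits coincide. \qed

\paragraph{Proof of Theorem \ref{T1} i).}
A bi-Lipschitz map is quasisymmetric. So the claim follows from Lemma \ref{Lvar} i) and Theorem \ref{T3} i). \qed

\paragraph{The Bers theorem.}
Let $\rho_X,\rho_Y$ be the Fuchsian representations of $X$ and $Y$. Let $(f,g)$ be the welding of $h_{X,Y}$ produced by Theorem \ref{T3}. For $\gamma\in\pi_1(S)$, the pair $(f\circ\rho_X(\gamma),\,g\circ\rho_Y(\gamma))$ is also a welding of $h_{X,Y}$. So it equals $(\rho(\gamma)\circ f,\,\rho(\gamma)\circ g)$ for a unique $\rho(\gamma)\in PGL_2(\C)$.

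The representation $\rho$ preserves the Jordan curve $f(\T)$. The quotients of its two sides are $X$ and the mirror image of $Y$. Conversely, a quasifuchsian representation with these marked quotients gives a welding of $h_{X,Y}$, and so is conjugate to $\rho$.

\section{Random vertex sets}\label{S6}

Let $h=h_{X,Y}$ with $X\neq Y$. Let $C$ consist of $m$ independent uniform points of $\T$, with $m$ odd. Here $K$ and $c$ denote positive constants depending only on $h$.

\begin{proposition}\label{Prand}
Let $I$ be an arc of small length $\eta$, and put $\Lambda=\eta^{1/4}\sqrt m$. With probability at least $1-K\eta^{1/4}-o(1)$ as $m\to\infty$, the glued surface contains a path of hyperbolic length at most $e^{-\Lambda}$ which meets all sides whose gaps lie in $I$.
\end{proposition}

\begin{proof}
Number the points $x_0,\ldots,x_{m-1}$ cyclically, starting from the initial point of $I$. Let $x_0,\ldots,x_l$ be those in $I$. Put
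$$
D_k=\sum_{j<k}(-1)^j\log|x_j-x_{j+1}|,\qquad D_k^o=\sum_{j<k}(-1)^j\log|h(x_j)-h(x_{j+1})|.
$$
We use two claims.

\begin{enumerate}
\item With probability at least $1-K\eta^{1/2}-o(1)$, we have $|D_k|,|D_k^o|\leq\Lambda$ for all $k\leq l$.
\item With probability at least $1-K\eta^{1/4}-o(1)$, we have $|u_0|\geq10\Lambda$.
\end{enumerate}

With probability $1-o(1)$ all gaps are longer than $m^{-3}$. Their images are then longer than $m^{-K}$, by quasisymmetry. Assume that all these events occur.

Take horocycles at $x_0,\ldots,x_l$ with consecutive ones tangent, starting with the size $e^{-u_0/2}$ at $x_0$. Let $e^{\beta_k}$ be their sizes. The gluing matches them with consecutively tangent horocycles of sizes $e^{\beta_k^o}$ in the other polygon, where $\beta_k^o=\beta_k+u_k$. The tangency conditions give
$$
(-1)^k\beta_k=-u_0/2-2D_k,\qquad(-1)^k\beta_k^o=u_0/2-2D_k^o.
$$
So $\min(\beta_k,\beta_k^o)\leq-3\Lambda$ for every $k\leq l$.

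The points of tangency on the two sides at $x_k$ are joined by a horocyclic arc in each polygon. By (\ref{arc}), one of these arcs has length at most $m^Ke^{-3\Lambda}$. Joining the points by the geodesic segment in that polygon, for each $k$, we get the required path.

\paragraph{Proof of Claim 1.}
We treat $D_k^o$. The same argument with $h={\rm id}$ applies to $D_k$.

The set $C$ is a Poisson process of intensity $\lambda=m/2\pi$, conditioned to have $m$ points. By Stirling's formula, the law of $C\cap I$ has bounded density with respect to the unconditioned law. So we may work with a Poisson process $\theta_0<\theta_1<\ldots$ on a half line.

Let $H:\R\to\R$ be a lift of $h$, and put $d(\theta,y)=\log(H(\theta+y)-H(\theta))$. Replacing chords by arcs changes $D_k^o$ by $O(1)$. By quasisymmetry, the function $d_0(\theta):=d(\theta,1/\lambda)$ is $O(\log m)$, and for $y>0$
$$
|d(\theta,y)-d_0(\theta)|\leq K(1+|\log\lambda y|),\qquad|d_0(\theta+y)-d_0(\theta)|\leq K(1+\lambda y).
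$$
Let $\xi,\xi'$ be independent exponential variables of mean $1/\lambda$. Put
$$
G(\theta)=\E\,d(\theta,\xi),\qquad\Phi(\theta)=G(\theta)-\tfrac12\,\E\,G(\theta+\xi'/2).
$$
Then $\Phi=d_0/2+O(1)$. The variable $\xi+\xi'/2$ has density $2\lambda(e^{-\lambda y}-e^{-2\lambda y})$. This gives $\Phi(\theta)+\E\,\Phi(\theta+\xi)=G(\theta)$. So
$$
\sum_{j<k}(-1)^j\Bigl(d(\theta_j,\theta_{j+1}-\theta_j)-\Phi(\theta_j)-\Phi(\theta_{j+1})\Bigr)
$$
is a martingale. Its increments have bounded second moments, and for $k\leq l$ it differs from $D_k^o$ by $O(\log m)$. With probability $1-o(1)$ we have $l\leq2\lambda\eta$. Doob's inequality bounds the probability of failure by $Km\eta/\Lambda^2+o(1)=K\eta^{1/2}+o(1)$.

\paragraph{Proof of Claim 2.}
Condition on $x_0,x_2,\ldots,x_{m-1}$. The other points are independent, each uniform in an arc $(a,b)=(x_{2j},x_{2j+2})$. By (\ref{rec}), $u_0$ is a constant plus the sum of the independent variables $U(x_{2j+1})$, where $U(x)=s(a,x)-s(x,b)$.

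Let $M$ be any M\"obius map from the upper half plane to $\D$. With $a=M(0)$ and $b=M(\infty)$, consider the function
$$
t\longmapsto U(M(t))-U(M(1)),\qquad t\in[1,2].
$$
It is the distortion of a cross-ratio under $h$. So it does not change if $M$ is replaced by $\rho_X(\gamma)M$. It depends continuously on $M$. It is not identically zero, since $h$ is not M\"obius on any arc, by the proof of Theorem \ref{T2} i).

The maps $M$ modulo $\rho_X(\pi_1(S))$ form a compact space. So for every $M$ there are two subintervals of $[1,2]$ of length $c$, such that the values of the function on one differ from its values on the other by more than $c$.

For an arc $(a,b)$ of length at most $\pi$, take $M(1)$ to be its midpoint. If $x$ is uniform in the arc, $M^{-1}(x)$ has density bounded below on $[1,2]$. So, after decreasing $c$, the variable $U(x)$ lies in any given interval of length $c$ with probability at most $1-c$. This applies to all but at most one of the $(m-1)/2$ summands.

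The Kolmogorov--Rogozin inequality \cite{R} says that a sum of $n$ such independent variables lies in a given interval of length $y\geq c$ with probability at most $Ky/\sqrt n$. Take $y=20\Lambda$.
\end{proof}

\paragraph{Proof of Theorem \ref{T2} iii).}
Fix $I$ as above. With probability at least $1-K\eta^{1/4}$, the path of Proposition \ref{Prand} exists for infinitely many of the sets $C_n$.

Suppose that the gluing converges to a welding $(f,g)$. Then (\ref{nu}) holds, so the spherical lengths of these paths tend to zero. The first and the last sides over $I$ converge to the images under $f$ of the two ends of $I$. These images are distinct, a contradiction. So the probability of convergence is at most $K\eta^{1/4}$ for every small $\eta$. \qed

\section{Appendix: Two facts about holomorphic functions}

The first fact, and its proof, are due to Lehto and Virtanen \cite{LV}, see also \cite[Chapter 9]{Po}.

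\begin{lemma}\label{LLV}
Let $\pi_n:\D\to\CP$ be holomorphic maps satisfying (\ref{nu}), and converging to $\pi$ on compact sets. Let $\gamma_n\subset\D$ be Jordan arcs with diameters bounded below, such that $\pi_n(\gamma_n)$ shrinks to a point. Then $\pi$ is constant.
\end{lemma}

\begin{proof}
We may assume that $\log|\pi_n|\leq-N_n$ on $\gamma_n$, with $N_n\to\infty$. If infinitely many $\gamma_n$ meet a fixed compact set, then $\pi$ vanishes on a continuum, and we are done.

Otherwise, after passing to a subsequence and to subarcs, the $\gamma_n$ tend to $\T$ and cross a fixed sector from side to side. Let $G_n$ be the part of the sector between $0$ and $\gamma_n$. It is relatively compact in $\D$.

Take a closed arc of $\T$ strictly inside the sector. Choose an upper half plane coordinate $\zeta$ in which this arc is $[0,\infty]$, and put $\omega=(2/\pi)\arg\zeta$. The part of $\partial G_n$ in the half plane $\{\omega\leq1\}$ lies in $\gamma_n$. In this half plane the hyperbolic gradient of $\omega$ has norm at least $\omega/2$.

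Let $\omega_n$ be the largest number in $(0,1]$ such that $|\pi_n|<1$ on $G_n\cap\{\omega<\omega_n\}$. By the maximum principle,
$$
\log|\pi_n|\leq-N_n(1-\omega/\omega_n)\qquad\mbox{on }G_n\cap\{\omega<\omega_n\}.
$$
If $\omega_n<1$, then $|\pi_n|=1$ at a point of $G_n$ where $\omega=\omega_n$. There the hyperbolic gradient of $\log|\pi_n|$ has norm at least $N_n/2$. For large $n$ this contradicts (\ref{nu}). So $\omega_n=1$, and $\pi=0$ on $\{\omega<1\}$.
\end{proof}

The second fact is a weak form of the interpolation theorem of MacGregor and Tepper \cite{MT}.

\begin{lemma}\label{Lint}
Let $x_1,\ldots,x_k\in\T$ be distinct, let $\zeta_1,\ldots,\zeta_k\in\C$ be distinct, and let $\varepsilon>0$. There is a holomorphic function $f$, univalent near $\overline\D$, with $|f(x_j)-\zeta_j|<\varepsilon$ for all $j$.
\end{lemma}

\begin{proof}
Let $E$ be the union of $\overline\D$ and the segments $[x_j,2x_j]$. Take a diffeomorphism of $\C$ which is complex affine near $\overline\D$ and sends $2x_j$ to $\zeta_j$. Its derivative along $E$ is continuous, non-zero, and constant on $\overline\D$. Approximate this derivative by a polynomial using Mergelyan's theorem, and integrate.

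We get a polynomial $\varphi$ close to the diffeomorphism in the Lipschitz norm on $E$. So $\varphi$ is injective on $E$, with $\varphi'\neq0$ there. Hence it is univalent on a neighborhood of $E$. We may assume that $|\varphi(2x_j)-\zeta_j|<\varepsilon$.

For small $\eta>0$ put $\alpha=\log2/\log(1/\eta)$, and
$$
f_\eta(z)=z\prod_{j=1}^k(1+\eta-\overline{x}_jz)^{-\alpha}.
$$
On $\{|z|<1+\eta\}$ we have ${\rm Re}\,(zf_\eta'/f_\eta)\geq1-k\alpha/2>0$. So $f_\eta$ is starlike, and hence univalent.

Let $\eta\to0$. On $\overline\D$ the argument of the product tends to $0$, and its modulus lies between $1-o(1)$ and $2+o(1)$. The product tends to $1$ uniformly away from the points $x_j$, and to $2$ at these points. So $f_\eta(\overline\D)$ lies in any given neighborhood of $E$, and $f_\eta(x_j)\to2x_j$. Take $f=\varphi\circ f_\eta$.
\end{proof}

\begin{thebibliography}{MRW}

\bibitem[A]{A} Allegretti D.: {\it The cluster symplectic double and moduli spaces of local systems}. arXiv:1509.01342.

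\bibitem[Be]{Be} Bers L.: {\it Simultaneous uniformization}. Bull. Amer. Math. Soc. 66 (1960).

\bibitem[BA]{BA} Beurling A., Ahlfors L.: {\it The boundary correspondence under quasiconformal mappings}. Acta Math. 96 (1956).

\bibitem[BYY]{BYY} Binder I., Yampolsky M., Younsi M.: {\it Computability of conformal welding}. arXiv:2612.31916.

\bibitem[Bi]{Bi} Bishop C.: {\it Conformal welding and Koebe's theorem}. Ann. of Math. 166 (2007).

\bibitem[FG]{FG} Fock V.V., Goncharov A.B.: {\it Symplectic double for moduli spaces of G-local systems on surfaces}. arXiv:1410.3526.

\bibitem[H]{H} Hejhal D.: {\it Universal covering maps for variable regions}. Math. Z. 137 (1974).

\bibitem[HS]{HS} Hu J., Sullivan D.: {\it Topological conjugacy of circle diffeomorphisms}. arXiv:math/9506224.

\bibitem[LV]{LV} Lehto O., Virtanen K.I.: {\it Boundary behaviour and normal meromorphic functions}. Acta Math. 97 (1957).

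\bibitem[MT]{MT} MacGregor T., Tepper D.: {\it Finite boundary interpolation by univalent functions}. J. Approx. Theory 52 (1988).

\bibitem[MRW]{MRW} Marshall D., Rohde S., Wang Y.: {\it Piecewise geodesic Jordan curves I: weldings, explicit computations, and Schwarzian derivatives}. arXiv:2202.01967.

\bibitem[Pe]{Pe} Penner R.: {\it The decorated Teichm\"uller space of punctured surfaces}. Comm. Math. Phys. 113 (1987).

\bibitem[Pf]{Pf} Pfluger A.: {\it Ueber die Konstruktion Riemannscher Fl\"achen durch Verheftung}. J. Indian Math. Soc. 24 (1960).

\bibitem[Po]{Po} Pommerenke Ch.: {\it Univalent functions}. Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem[R]{R} Rogozin B.A.: {\it An estimate for concentration functions}. Theory Probab. Appl. 6 (1961).

\bibitem[SWW]{SWW} \v{S}ari\'c D., Wang Y., Wolfram C.: {\it Circle homeomorphisms with square summable diamond shears}. arXiv:2211.11497.

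\bibitem[W]{W} Williams G.B.: {\it Discrete conformal welding}. Indiana Univ. Math. J. 53 (2004).

\end{thebibliography}

\end{document}
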